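\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cx}{cx}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ws}{\mathrm{ws}}
\newcommand{\seq}{\subseteq}
\newcommand{\pl}{\preccurlyeq}
\newcommand{\pg}{\succcurlyeq}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{notation}{Notation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}
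\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\calclayout

\begin{document}

\title[Modular Zilber--Pink and separated variables]{The modular Zilber--Pink conjecture in codimension two and equations with separated variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unlikely intersection, Zilber--Pink, $j$-function, isogeny, modular unit, Galois orbit}
\subjclass[2020]{11G18, 11G50, 11J86}

\begin{abstract}
We prove the Zilber--Pink conjecture for every subvariety of codimension two in $Y(1)^n$ that lies in an affine hyperplane. More generally, it suffices that all but one of its defining equations have separated variables. The integer $n$ is arbitrary, and no genericity assumption is made. The main step is a height bound: pairwise isogenous non-special $j$-invariants that satisfy a single non-trivial equation $f_1(x_1)+\dots+f_n(x_n)=0$ have height bounded polynomially in their degree.
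\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Zilber--Pink conjecture}
Identify $Y(1)^n$ with $\C^n$. A \emph{weakly special} subvariety is an irreducible component of a set given by modular equations $\Phi_N(x_i,x_j)=0$ and equations $x_i=c_i$. It is \emph{special} if its constant coordinates are singular moduli, and \emph{strongly special} if it has no constant coordinate. If $V\seq Y(1)^n$ is irreducible and $S$ is special, a component of $V\cap S$ of dimension greater than $\dim V+\dim S-n$ is called an \emph{atypical} subvariety of $V$.

\begin{conjecture}[Zilber--Pink for $Y(1)^n$]\label{ZP}
An irreducible subvariety of $Y(1)^n$ has finitely many maximal atypical subvarieties.
\end{conjecture}

For hypersurfaces this is the Andr\'e--Oort theorem of Pila \cite{Pil11}. The next case is codimension two, where one has to control the intersections of $V$ with all special curves. Its analogue in tori was settled by Bombieri, Masser and Zannier \cite{BMZ07}, and for abelian varieties over $\Qb$ a proof of the whole conjecture has recently appeared \cite{OAI26}. In $Y(1)^n$ the codimension two case is open for every $n\geq4$.

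Habegger and Pila \cite{HP16} reduced Conjecture \ref{ZP} to lower bounds for Galois orbits. Such bounds are known for asymmetric curves \cite{HP12} and, by the $G$-function method, for curves with suitable degenerations \cite{DO25}. Papas \cite{Pap26} has just proved the conjecture for all curves in $Y(1)^3$. There are also results for varieties with sufficiently transcendental fields of definition \cite{Pil17,AEF25}. These theorems do not settle, for instance, the case of planes in $Y(1)^4$ defined over $\Q$.

\subsection{$\Gamma$-optimal varieties and separated variables}
Fix a finite, possibly empty, set $\Xi\seq\Qb$. Let $\Gamma_1$ consist of the singular moduli and the Hecke orbits of the elements of $\Xi$, and put $\Gamma=\Gamma_1^n$. The following notions are taken from \cite{Asl21}.

\begin{definition}
A weakly special subvariety is \emph{$\Gamma$-special} if its constant coordinates lie in $\Gamma_1$. For irreducible $X$, let $\langle X\rangle_{\ws}$ and $\langle X\rangle_\Gamma$ be the smallest weakly special and $\Gamma$-special subvarieties containing $X$. The \emph{$\Gamma$-defect} of $X$ is $\delta_\Gamma(X)=\dim\langle X\rangle_\Gamma-\dim X$. An irreducible subvariety $X$ of an algebraic set $V$ is \emph{$\Gamma$-optimal} if $\delta_\Gamma(Y)>\delta_\Gamma(X)$ for all irreducible $Y$ with $X\subsetneq Y\seq V$.
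\end{definition}

By the modular Mordell--Lang theorem \cite{HP12}, \cite[Theorem 6.6]{Pil14}, every $V$ has finitely many maximal $\Gamma$-special subvarieties. Aslanyan combined it with a weak form of Zilber--Pink to prove the following.

\begin{theorem}[{\cite[Theorem 5.6]{Asl21}}]\label{asl}
An algebraic set $V\seq Y(1)^n$ has finitely many $\Gamma$-optimal subvarieties $X$ with $\langle X\rangle_{\ws}=\langle X\rangle_\Gamma$.
\end{theorem}

The condition on $X$ confines its constant coordinates to $\Gamma_1$. Conjecture \ref{ZP} asks us to let them range over all isogeny classes at once. We do this in defect at most one, for the following varieties.

\begin{definition}
A polynomial is \emph{separated} if it has the form $f_1(X_1)+\dots+f_n(X_n)$. An algebraic set in $\C^n$ is \emph{almost separated} if it can be defined by polynomials all but at most one of which are separated.
\end{definition}

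Examples are linear varieties, intersections of diagonal hypersurfaces, and arbitrary hypersurfaces in a linear variety.

\subsection{Main results and key ideas of the proofs}

\begin{theorem}\label{main}
Conjecture \ref{ZP} holds for every irreducible almost separated variety of codimension two in $Y(1)^n$. In particular, it holds for every irreducible variety of codimension two contained in an affine hyperplane.
\end{theorem}

This is a consequence of a statement valid in any codimension.

\begin{theorem}\label{main-opt}
An almost separated algebraic set $V\seq Y(1)^n$ has finitely many $\Gamma$-optimal subvarieties of $\Gamma$-defect at most one.
\end{theorem}

The arithmetic input is the next theorem, in which $h$ denotes the absolute logarithmic Weil height. A point whose coordinates are non-special and pairwise isogenous lies on a unique special curve. We write $N_{ij}$ for the least degree of an isogeny between its $i$-th and $j$-th coordinates.

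\begin{theorem}\label{height}
Let $F\in\Qb[X_1,\dots,X_n]$ be separated. There are constants $c_F,\kappa_F>0$ with the following property. Let $x\in\Qb^n$ have non-special, pairwise isogenous coordinates, and assume that $F$ is not constant on the special curve through $x$. Then, for all $i$ and $j$,
\[
\max\{h(x_i),N_{ij}\}\leq c_F\bigl([\Q(x):\Q]\,(1+h(F(x)))\bigr)^{\kappa_F}.
\]
\end{theorem}

Only one equation is involved here. So the theorem gives large Galois orbits even for the typical intersections of a separated hypersurface with strongly special curves.

Here is the idea for an equation $\sum a_ix_i=1$, when all $N_{ij}$ are large. Suppose that the height $h$ of $x$ exceeds a large power of its degree. Where one coordinate is very large, a second must cancel it. Two isogenous curves can degenerate together to this extent only at archimedean places, and only if $N_{ij}$ is about $h^2$. This is exactly the limit allowed by the isogeny estimates, so they give no contradiction. However, an estimate for three curves shows that each coordinate has at most one such partner. Two partners therefore have nearly the same size at every place, and the quotient of their discriminants is an algebraic number of small height. At a suitable place it provides an excellent algebraic approximation to $\log(-a_j/a_i)/2\pi\mathrm{i}$. Baker's theory forces this number to be rational. The next terms of the $q$-expansions then give an impossibly good approximation to $\pi$.

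Playing modular units against isogeny estimates is an idea of Bilu and Parent \cite{BP11}. Linear forms in logarithms were used at the cusp by K\"uhne \cite{Kuh12} and by Bilu, Masser and Zannier \cite{BMZ13} for special points, where the period ratio is quadratic. Here the unit of small height replaces that information. Theorem \ref{main-opt} follows from Theorem \ref{height} by the counting method of \cite{HP16} together with Theorem \ref{asl}. We do not prove Conjecture \ref{ZP} for all varieties of codimension two; see Remark \ref{limits}.

\section{Isogenies and degeneration}\label{sec-isog}

\begin{notation}
Let $L$ be a number field of degree $D$. Its absolute values $|\cdot|_v$ extend the standard ones on $\Q$, and $n_v=[L_v:\Q_v]/D$. For a real function $a=(a_v)$ on the places, put $\|a\|=\sum_vn_v|a_v|$. Thus $h(\alpha)=\|\log^+|\alpha|\,\|$.

Let $E$ be an elliptic curve over $L$. For finite $v$ put $\ell_v(E)=\log^+|j(E)|_v$. For archimedean $v$ write $E(\C)=\C/(\Z+\Z\tau)$ with $\tau$ in the standard fundamental domain $\mathcal F$, and put $\ell_v(E)=2\pi\im\tau$. Then $\|\ell(E)\|=h(j(E))+O(1)$.
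\end{notation}

We use the period theorem of Masser and W\"ustholz in the form given by Gaudron and R\'emond \cite[Th\'eor\`eme 1.2]{GR14}. Let $(\mathcal A,\mathcal L)$ be a polarised abelian variety of dimension $g$ over $L\seq\C$, and let $\omega\neq0$ be a period. If $\mathcal B$ is the smallest abelian subvariety whose tangent space contains $\omega$, then
\begin{equation}\label{period}
(\deg_{\mathcal L}\mathcal B)^{1/\dim\mathcal B}\ll_g D|\omega|_{\mathcal L}^2\max\bigl\{1,h_{\mathrm{Fal}}(\mathcal A),\log\deg_{\mathcal L}\mathcal A,\log(D|\omega|_{\mathcal L}^2)\bigr\}.
\end{equation}

\begin{lemma}\label{three}
Let $E_1,E_2,E_3$ be geometrically isogenous elliptic curves over $L$ without complex multiplication. Suppose that $h\geq2$ and $h(j(E_i))\leq h$ for all $i$. Then their minimal isogeny degrees satisfy
\[
N_{12}N_{13}N_{23}\ll D^4(h+\log D)^4 .
\]
In particular, $N_{12}\ll D^2(h+\log D)^2$.
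\end{lemma}

\begin{proof}
Fix a complex embedding and write $E_i=\C/\Lambda_i$, where the lattices span the same rational plane $H\seq\C$. Let $\mathcal O=\bigcap_i\End_\Z(\Lambda_i)\seq\End_\Q(H)$. Give $\End_\R(\C)$ the Hilbert--Schmidt norm. For this norm $\End_\Z(\Lambda)$ has covolume $1$ for every lattice $\Lambda$.

Choose a lattice $\Lambda_0\seq H$ which at each prime $p$ is the median of $\Lambda_1,\Lambda_2,\Lambda_3$ in the Bruhat--Tits tree. Let $a_i$ be its distance to $\Lambda_i$, so that $\ord_pN_{ij}=a_i+a_j$. There is a basis $e_1,e_2$ of $\Lambda_{0,p}$ such that, with $e_3=e_1+e_2$, the lattice $\Lambda_{i,p}$ is homothetic to $\Z_pe_i+p^{a_i}\Lambda_{0,p}$. The first two of these lattices have sum $\Lambda_{0,p}$. Hence
\[
\mathcal O_p=\{\alpha\in\End(\Lambda_{0,p}):\det(e_i,\alpha e_i)\equiv0\bmod p^{a_i}\text{ for }i=1,2,3\}.
\]
The three linear forms are independent modulo $p$, so the index is $p^{a_1+a_2+a_3}$. Thus $\covol\mathcal O=(N_{12}N_{13}N_{23})^{1/2}$.

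Let $\omega_{i1},\omega_{i2}$ be a reduced basis of $\Lambda_i$. Consider the period $\omega=(\omega_{ik})$ of $\mathcal A=E_1^2\times E_2^2\times E_3^2$. As there is no complex multiplication, the abelian subvarieties of $\mathcal A$ correspond to the subspaces $H\otimes U$ with $U\seq\Q^6$. So $\mathcal B$ has dimension $2$, and its period lattice is $\{(\alpha\omega_{ik}):\alpha\in\mathcal O\}$.

Put $s_{ik}=|\omega_{ik}|^2/\covol\Lambda_i$ and $W=\max s_{ik}$. Both $s_{ik}$ and $s_{ik}^{-1}$ are $O(Dh)$. Polarise the factor indexed by $(i,k)$ with $\lceil W/s_{ik}\rceil$ times the principal polarisation. Then $|\omega|^2_{\mathcal L}\asymp W$. The vectors of a reduced basis make an angle between $\pi/3$ and $2\pi/3$, so
\[
|(\alpha\omega_{ik})|_{\mathcal L}^2\asymp W\sum_{i,k}|\alpha\omega_{ik}|^2/|\omega_{ik}|^2\asymp W|\alpha|^2 .
\]
Hence $\deg_{\mathcal L}\mathcal B\asymp W^2\covol\mathcal O$, and \eqref{period} gives $(\covol\mathcal O)^{1/2}\ll D(h+\log D)$. For the last assertion take $E_3=E_2$.
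\end{proof}

Now let $\phi:E\to E'$ be a cyclic isogeny of degree $N$ between semistable curves, all defined over $L$. For a non-zero invariant differential $\omega'$ on $E'$, the quotient of discriminants
\[
u(\phi)=\Delta(E',\omega')/\Delta(E,\phi^*\omega')\in L^\times
\]
does not depend on $\omega'$.

At an archimedean place let $\tau,\tau'\in\mathcal F$ correspond to $E,E'$. Then $\phi$ is multiplication by some $\nu\in\C$, and
\begin{equation}\label{u-arch}
u(\phi)=\nu^{12}\Delta(\tau')/\Delta(\tau),\qquad |\nu|^2\im\tau=N\im\tau'.
\end{equation}
Write $\nu\tau=g_1\tau'+g_2$ and $\nu=g_3\tau'+g_4$ with $g_i\in\Z$ and $g_1g_4-g_2g_3=N$. Then
\begin{equation}\label{nu}
\nu=g_3\tau'+g_4,\qquad N/\nu=g_1-g_3\tau .
\end{equation}
Both numbers have modulus at least $1$. So $1\leq|\nu|\leq N$, and $g_1,g_3,g_4$ are $O(N)$. We call a place \emph{skew} for $\phi$ if it is archimedean and $g_3\neq0$.

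\begin{lemma}\label{pair}
Let $\sigma_0(N)$ be the number of divisors of $N$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1cm]
\item $\|\log|u(\phi)|-\ell(E)+\ell(E')\|\ll\log2N$. Hence $|h(j(E))-h(j(E'))|\ll\log2N$.
\item If $v$ is skew, then $\min\{\ell_v(E),\ell_v(E')\}\leq2\pi\sqrt N$.
\item We have
\[
\sum_{v\text{ not skew}}n_v\min\{\ell_v(E),\ell_v(E')\}\ll\frac{\sigma_0(N)}{\sqrt N}\bigl(h(j(E))+\log2N\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a finite place the minimal discriminant has absolute value $e^{-\ell_v}$. The isogeny multiplies N\'eron differentials by a divisor of $N$. At an archimedean place use \eqref{u-arch} and $\log|\Delta(\tau)|=-2\pi\im\tau+O(1)$. The second assertion follows from the product formula.

(ii) By \eqref{nu} we have $|\nu|\geq\im\tau'$, so $N\geq\im\tau\,\im\tau'$.

(iii) For $e\mid N$ let $E_e$ be the quotient of $E$ by the subgroup of order $e$ in $\ker\phi$. It is defined over $L$. Suppose that $v$ is not skew and $\ell_v(E)>0$. In the multiplicative uniformisations at $v$, the isogeny is $z\mapsto z^{\pm e}$ for some $e\mid N$. Therefore
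\[
\ell_v(E_e)\geq e\,\ell_v(E)=(N/e)\,\ell_v(E')\geq\sqrt N\min\{\ell_v(E),\ell_v(E')\}.
\]
Sum over $v$ and $e$, and bound $\|\ell(E_e)\|$ by (i).
\end{proof}

\section{A modular unit of small height}\label{sec-unit}

We prove Theorem \ref{height} in this section and the next. After scaling, we may assume that $F=\sum f_i(X_i)$, where the $f_i$ have integral coefficients in a number field $k$. Fix $m_0$ such that $k\cap\Q^{\mathrm{ab}}\seq\Q(\mu_{m_0})$. Put $d=[\Q(x):\Q]$ and $h=\max_ih(x_i)$.

Let $K$ be a large constant depending only on $F$. We assume that $h$ is large in terms of $F$ and $K$, and that
\begin{equation}\label{assume}
d\,(1+h(F(x)))\leq h^{K^{-n^2}} .
\end{equation}
We will reach a contradiction. This proves the bound for $h$, and Lemma \ref{three} then bounds the $N_{ij}$.

\subsection{Clusters}
At least one of the $n^2$ intervals $(h^{K^{-s-1}},h^{K^{-s}}]$, for $0\leq s<n^2$, contains no $N_{ij}$. Call it $(M,M^K]$. Lemma \ref{three} gives $N_{ij}\leq h^3$. By \eqref{assume} and the divisor bound, the numbers $d$, $h(F(x))$, $\log h$ and $\sigma_0(N_{ij})$ are all at most $M$. Also $M^K\leq h$.

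\begin{notation}
The letter $c$ denotes constants that depend only on $F$, and \emph{not on $K$}. We write $a\pl b$ for $a\leq M^cb$. For functions on the places, $a\approx b$ means $\|a-b\|\pl1$. Put
\[
T=M^{K/5}.
\]
Only finitely many constants $c$ will occur. We take $K$ much larger than all of them, so that $T$ exceeds every power $M^c$ below.
\end{notation}

Since $N_{il}\leq N_{ij}N_{jl}$, the condition $N_{ij}\leq M$ is an equivalence relation on the indices. Its classes are called \emph{clusters}. For each cluster $A$ choose $i_A\in A$ and a curve $E_A$ over $\Q(x)$ with invariant $x_{i_A}$. Put
\[
m=12m_0\prod_A\prod_{i\in A}N_{i_Ai}\pl1 .
\]
For $i\in A$ there is a subgroup $C_i\seq E_A[m]$ with $j(E_A/C_i)=x_i$. For $A\neq B$ fix a cyclic isogeny $E_A\to E_B$. Its degree $N_{AB}$ exceeds $T^5$.

Let $L$ be generated over $k(x)$ by all the groups $E_A[m]$ and the fields of definition of these isogenies. Then $D=[L:\Q]\pl1$, and the curves are semistable over $L$. By Lemma \ref{pair}(i),
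\begin{equation}\label{ellh}
\|\ell(E_A)\|=h+O(M^c).
\end{equation}
Finally put $y_A=\sum_{i\in A}f_i(x_i)$, so that $\sum_Ay_A=F(x)$.

\subsection{Pole orders}
Let $\mathcal T$ be the Tate curve over $L((t))$ with parameter $q=t^m$. Its $m$-torsion consists of the classes of $\zeta t^b$, where $\zeta\in\mu_m$ and $b\in\Z/m$. Let $\iota:E_A[m]\to\mathcal T[m]$ be an isomorphism respecting the Weil pairings. Composing it with $\zeta t^b\mapsto b$ gives a surjection $\chi:E_A[m]\to\Z/m$, and every surjection arises in this way. Put
\[
\varphi_\iota(t)=\sum_{i\in A}f_i\bigl(j(\mathcal T/\iota C_i)\bigr),\qquad\rho_A(\chi)=\max\{0,-\ord_t\varphi_\iota\}.
\]
Two choices of $\iota$ with the same $\chi$ differ by a substitution $t\mapsto\zeta t$, so $\rho_A$ is well defined.

Each $\mathcal T/\iota C_i$ is a Tate curve with parameter $\zeta t^l$, where $\zeta\in\mu_m$ and $1\leq l\leq m^2$. So $\rho_A(\chi)\pl1$. The power series $t^{\rho_A(\chi)}\varphi_\iota$ has integral coefficients in $k(\mu_m)$, and all its conjugates are bounded by $\exp(M^c)$ on $|t|\leq1/2$. By Cauchy's inequality its $l$-th coefficient has height $\pl1+l$.

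If $\ell_v(E_A)>0$, choose an $m$-th root $t_v$ of the parameter $q$ of $E_A$ at $v$. For archimedean $v$ take $t_v=e^{2\pi\mathrm i\tau/m}$. The uniformisation gives an isomorphism $\iota_v$ and a surjection $\chi_v$ as above, and $y_A=\varphi_{\iota_v}(t_v)$. Define
\[
p_{A,v}=\rho_A(\chi_v)\,\ell_v(E_A)/m,
\]
and put $p_{A,v}=0$ if $\ell_v(E_A)=0$. Note that $p_{A,v}\pl\ell_v(E_A)$.

\begin{lemma}\label{poles}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1cm]
\item[]
\item $\log^+|y_A|\approx p_A$.
\item $\rho_A(a\chi)=\rho_A(\chi)$ for $a\in(\Z/m)^\times$ with $a\equiv\pm1\bmod m_0$.
\item For some cluster $A$ the function $\rho_A$ is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\rho=\rho_A(\chi_v)$. When $\rho>0$, let $\alpha$ be the leading coefficient of $\varphi_{\iota_v}$. There are $\pl1$ possible values of $\alpha$, each of height $\pl1$.

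Let $v$ be finite. Integrality gives $\log^+|y_A|_v\leq p_{A,v}$, so we may assume $p_{A,v}>0$. If $|t_v|_v<|\alpha|_v$, then $\log|y_A|_v=p_{A,v}+\log|\alpha|_v$. Otherwise $p_{A,v}\leq-\rho\log|\alpha|_v$. In both cases the error is at most $-\rho\log|\alpha|_v$, and the weighted sum of these errors is $\pl1$.

Let $v$ be archimedean. Suppose that $\ell_v(E_A)$ exceeds a suitable $M^c$. Then $|y_At_v^\rho/\alpha|\in[1/2,2]$ if $\rho>0$, and $\log^+|y_A|_v\pl1$ if $\rho=0$. For smaller $\ell_v(E_A)$ both sides are $\pl1$, because $\ell_v(E_A/C_i)\leq m\,\ell_v(E_A)$.

(ii) By the choice of $m_0$, some $\sigma\in\mathrm{Gal}(k(\mu_m)/k)$ acts on $\mu_m$ by the exponent $a^{-2}$. Let it fix $t$. It acts on $\mathcal T[m]$ with determinant $a^{-2}$, so $\iota'=a\sigma\iota$ respects the pairings. The surjection attached to $\iota'$ is $a\chi$. Since $\iota'C_i=\sigma\iota C_i$, we have $\varphi_{\iota'}=\sigma\varphi_\iota$.

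(iii) The special curve through $x$ is parametrised by $\tau\mapsto(j(\gamma_i\tau))_i$ with $\gamma_i\in\GL_2^+(\Q)$. As $F$ is not constant on it, $\sum_{i\in A}f_i(j(\gamma_i\tau))$ is non-constant for some $A$. In the variable $\gamma_{i_A}\tau$ this is a modular function of level $m$, holomorphic on the upper half-plane. It must have a pole at a cusp, and its expansions at the cusps are among the $\varphi_\iota$.
\end{proof}

\subsection{Siegel units}
We recall some facts from \cite[Chapter 2]{KL81}; see also \cite[Section 2]{BP11}. For $0\leq b<m$ put $\mathsf B(b)=6b^2-6bm+m^2$, and regard $\mathsf B$ as a function on $\Z/m$. The $12m$-th power of the Siegel function attaches to each non-zero $P\in E_A[m]$ a number $G(P)\in L^\times$. Both $G(P)$ and $m^{12m}/G(P)$ are integral over $\Z[j(E_A)]$. At the point $\zeta t^b$ of $\mathcal T$ the value is, up to an $m$-th root of unity,
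\begin{equation}\label{siegel}
t^{\mathsf B(b)}\prod_{l\geq0}(1-\zeta t^bq^l)^{12m}\prod_{l\geq1}(1-\zeta^{-1}t^{-b}q^l)^{12m}.
\end{equation}
Using integrality where $\ell_v(E_A)=0$ and the product elsewhere, we get
\begin{equation}\label{siegel-size}
\log|G(P)|_v\approx-\mathsf B(\chi_v(P))\,\ell_v(E_A)/m .
\end{equation}
The role of $P=0$ is played by the modular form $\Delta^m$, whose order in $t$ is $\mathsf B(0)$.

We need a product of these functions whose orders at the cusps are proportional to $\rho_A$. The exponents must have polynomial size, and this is where Lemma \ref{poles}(ii) is used.

\begin{lemma}\label{units}
There are a positive integer $Q\pl1$ and integers $r_A(P)$, for $P\in E_A[m]$, such that $|r_A(P)|\pl1$ and
\begin{equation}\label{solve}
\sum_Pr_A(P)\,\mathsf B(\chi(P))=Q\rho_A(\chi)
\end{equation}
for all clusters $A$ and all surjections $\chi$. If $\rho_A\neq0$, then $r_A(0)>0$.
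\end{lemma}

\begin{proof}
Fix $A$, and extend $\rho_A$ by zero to all homomorphisms $E_A[m]\to\Z/m$. By Lemma \ref{poles}(ii), $\rho_A=\sum_\theta\rho_\theta$. Here $\theta$ runs over the even characters of $(\Z/m)^\times$ that factor through $(\Z/m_0)^\times$, and $\rho_\theta(a\chi)=\theta(a)\rho_\theta(\chi)$. Write $\rho_\theta(\chi)=\sum_P\hat\rho_\theta(P)e^{2\pi\mathrm i\chi(P)/m}$. The Fourier series of the second Bernoulli polynomial reads
\[
\mathsf B(b)=\frac{3m^2}{\pi^2}\sum_{l\neq0}\frac{e^{2\pi\mathrm ilb/m}}{l^2}.
\]
Since $\rho_\theta(l\chi)=0$ unless $l$ is prime to $m$, it follows that
\[
\sum_P\hat\rho_\theta(P)\,\mathsf B(\chi(P))=c_\theta\rho_\theta(\chi),\qquad c_\theta=6m^2\,\frac{L(2,\theta^*)}{\pi^2}\prod_{p\mid m}\Bigl(1-\frac{\theta^*(p)}{p^2}\Bigr),
\]
where $\theta^*$ is the primitive character inducing $\theta$. The $\theta^*$ are even and lie in a fixed finite set. So $L(2,\theta^*)/\pi^2$ lies in a fixed finite set of non-zero algebraic numbers. Hence $c_\theta\neq0$ has bounded degree and height $O(\log m)$.

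Thus $r^\circ=\sum_\theta\hat\rho_\theta/c_\theta$ solves \eqref{solve} with $Q=1$. Its values lie in a field of degree $\pl1$, they have a common denominator $\pl1$, and all their conjugates have modulus $\pl1$. The system \eqref{solve} has rational coefficients. So we may take the normalised trace to $\Q$, and then clear denominators for all $A$ at once. Only the trivial character contributes to $r^\circ(0)$, which is therefore a positive rational multiple of $\sum_\chi\rho_A(\chi)$.
\end{proof}

Put $G_A=\prod_{P\neq0}G(P)^{r_A(P)}\in L^\times$. By \eqref{siegel-size} and \eqref{solve},
\begin{equation}\label{GA}
\log|G_A|\approx-Qp_A+m\,r_A(0)\,\ell(E_A).
\end{equation}
The product formula and \eqref{ellh} now give
\begin{equation}\label{mass}
Q\|p_A\|=m\,r_A(0)\,h+O(M^c).
\end{equation}

\subsection{Matching the clusters}

\begin{proposition}\label{match}
There are distinct clusters $A,B$ with the following properties, where $\phi:E_A\to E_B$ is the chosen isogeny.
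\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1cm]
\item The number $y=y_A+y_B$ has height $\pl h/T$.
\item The integers $r_A(0)$ and $r_B(0)$ have the same value $r>0$, and the number $U=u(\phi)^{mr}G_B/G_A$ has height $\pl h/T$.
\item Some place $v$ which is skew for $\phi$ satisfies $\min\{p_{A,v},p_{B,v}\}\pg h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call distinct clusters $A,B$ \emph{partners} if $N_{AB}>h^2/T^2$. If $A$ had two partners $B$ and $C$, then $N_{AB}N_{AC}N_{BC}>h^4T$, contrary to Lemma \ref{three}. So each cluster has at most one partner.

Since $N_{AB}>T^5$, Lemma \ref{pair}(iii) gives, for any $A\neq B$,
\begin{equation}\label{notskew}
\sum_{v\text{ not skew}}n_v\min\{p_{A,v},p_{B,v}\}\pl h/T.
\end{equation}
Together with Lemma \ref{pair}(ii), this shows that
\begin{equation}\label{apart}
\|\min\{p_A,p_B\}\|\pl h/T\quad\text{if $A\neq B$ are not partners.}
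\end{equation}
The equation $\sum_Ay_A=F(x)$ and Lemma \ref{poles}(i) give
\begin{equation}\label{cancel}
p_A\leq\max_{C\neq A}p_C+e_A,\qquad e_A\geq0,\quad\|e_A\|\pl1,
\end{equation}
where an empty maximum is $0$.

Choose $A$ with $\rho_A\neq0$. Then $\|p_A\|\pg h$ by \eqref{mass}. On the other hand, \eqref{cancel} gives $p_A\leq\sum_{C\neq A}\min\{p_A,p_C\}+e_A$. By \eqref{apart}, $A$ must have a partner $B$. Again by \eqref{cancel},
\[
p_A-p_B\leq\sum_{C\neq A,B}\min\{p_A,p_C\}+e_A,
\]
and the same holds with $A$ and $B$ exchanged. Hence
\begin{equation}\label{close}
\|p_A-p_B\|\pl h/T.
\end{equation}
So $\|\min\{p_A,p_B\}\|\pg h$, and (iii) follows from \eqref{notskew}.

Up to an error of norm $\pl1$, the function $\log^+|y|$ is bounded both by $\max\{p_A,p_B\}$ and by $\max_{C\neq A,B}p_C$. Thus (i) follows from \eqref{apart}.

By \eqref{mass} and \eqref{close} we have $|r_A(0)-r_B(0)|\pl1/T$, so these integers are equal. Lemma \ref{pair}(i) and \eqref{GA} then give $\log|U|\approx Q(p_A-p_B)$. Now (ii) follows from \eqref{close}.
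\end{proof}

\section{Linear forms in logarithms at the cusp}\label{sec-baker}

We need the following weak form of \cite[Theorem 9.1]{Wal00}.

\begin{theorem}\label{baker}
Let $l\in\{1,2\}$, and let $\lambda_1,\dots,\lambda_l$ be $\Q$-linearly independent logarithms of algebraic numbers. Let $\beta_0,\dots,\beta_l$ be algebraic numbers, not all zero, of height at most $H$, where $H\geq1$. Suppose that $R\geq2$ bounds all $|\lambda_i|$, all $h(e^{\lambda_i})$, and the degree of the field generated by the $\beta_i$ and the $e^{\lambda_i}$. Then, for an absolute constant $c_0$,
\[
|\beta_0+\beta_1\lambda_1+\dots+\beta_l\lambda_l|\geq\exp(-R^{c_0}H).
\]
\end{theorem}

Keep the notation of Proposition \ref{match}, and embed $L$ in $\C$ by the place $v$. Call a complex number \emph{moderate} if its modulus is at most $\exp(M^ch/T)$, and \emph{tiny} if its modulus is at most $\exp(-h/M^c)$. The symbol $o$ stands for a tiny number, which may change at each occurrence. Call an algebraic number \emph{simple} if it has degree $\pl1$ and height $\pl h/T$.

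A bounded number of field operations preserves simplicity. Simple numbers are moderate, and a moderate multiple of a tiny number is tiny. In particular, a non-zero simple number is not tiny.

\subsection{The leading terms}
Let $\tau,\tau'\in\mathcal F$ correspond to $E_A,E_B$, and put $N=N_{AB}$. Let $\nu$ and the $g_i$ be as in \eqref{nu}, so that $g_3\neq0$. Put $t=e^{2\pi\mathrm i\tau/m}$ and $s=e^{2\pi\mathrm i\tau'/m}$. Write $\varphi_A,\varphi_B$ for the two series $\varphi_{\iota_v}$, and $a,b$ for their pole orders. By Proposition \ref{match}(iii), $a$ and $b$ are positive, and $t$ and $s$ are tiny.

Let $\alpha_A,\alpha_B$ be the leading coefficients of the two series, and put $\beta=-\alpha_B/\alpha_A$. The degree and the height of $\beta$ are $\pl1$. Since $\varphi_A(t)+\varphi_B(s)=y$ is moderate, $s^b/t^a=\beta(1+o)$. Therefore
\begin{equation}\label{gamma}
(b\tau'-a\tau)/m=\gamma+\varepsilon,\qquad e^{2\pi\mathrm i\gamma}=\beta,\quad|\gamma|\pl1,\quad\varepsilon\text{ tiny}.
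\end{equation}

By \eqref{siegel} and \eqref{solve}, with $\Delta=q\prod(1-q^l)^{24}$, we can write
\[
\Delta(\tau)^{mr}G_A=\theta_At^{Qa}\Pi_A(t),\qquad\Delta(\tau')^{mr}G_B=\theta_Bs^{Qb}\Pi_B(s).
\]
Here $\theta_A,\theta_B$ are non-zero and simple, and $\Pi_A,\Pi_B\in1+X\Z[\mu_m][[X]]$. All conjugates of $\Pi_A^{\pm1}$ and $\Pi_B^{\pm1}$ are bounded by $\exp(M^c)$ on $|X|\leq1/2$. Put $w=12mr$ and $\lambda=2\pi\mathrm i\varepsilon$. By \eqref{u-arch} and the definition of $U$,
\begin{equation}\label{nuw}
(\nu/\nu_0)^w=e^{-Q\lambda}\,\Pi_A(t)/\Pi_B(s),\qquad\text{where }\nu_0^w=U\theta_A\theta_B^{-1}\beta^{-Q}.
\end{equation}
The right-hand side is $1+o$. So we can choose the root $\nu_0$ such that $\eta=\nu/\nu_0-1$ is tiny. By Proposition \ref{match}(ii), $\nu_0$ is simple.

By \eqref{nu}, the left-hand side of \eqref{gamma} equals $\mathcal R(\nu)$, where
\[
\mathcal R(X)=\frac{bX+aN/X-bg_4-ag_1}{mg_3}.
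\]
Moreover,
\begin{equation}\label{kappa}
\mathcal R(\nu)-\mathcal R(\nu_0)=\eta\,(\kappa+o),\qquad\kappa=\frac{b\nu_0-aN/\nu_0}{mg_3}.
\end{equation}
The numbers $\mathcal R(\nu_0)$ and $\kappa$ are simple. By \eqref{nu}, $\im\kappa=(b\im\tau'+a\im\tau)/m+o$, so $\kappa\neq0$.

\begin{lemma}\label{rational}
The number $\gamma$ is rational with denominator $\pl1$. Furthermore, $\lambda\neq0$ and $\eta=\lambda\bigl((2\pi\mathrm i\kappa)^{-1}+o\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{gamma} and \eqref{kappa}, $\gamma-\mathcal R(\nu_0)$ is tiny. Suppose that $\gamma$ is irrational. Theorem \ref{baker}, applied to the logarithms $2\pi\mathrm i\gamma$ and $2\pi\mathrm i$, gives $|\gamma-\mathcal R(\nu_0)|\geq\exp(-M^ch/T)$, a contradiction.

So $\beta$ is a root of unity of degree $\pl1$, and $\gamma$ has denominator $\pl1$. Now $\gamma-\mathcal R(\nu_0)$ is simple and tiny, hence zero. Thus \eqref{kappa} reads $\varepsilon=\eta(\kappa+o)$, which is the formula for $\eta$. If $\varepsilon=0$, then $\mathcal R(\nu)\in\Q$. In that case $\nu$, and hence $\tau'$, is quadratic over $\Q$. This is impossible, since $E_B$ has no complex multiplication.
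\end{proof}

\subsection{The next terms}
Put $\xi=e^{2\pi\mathrm i\tau/(mb)}$ and $\zeta=e^{2\pi\mathrm i\gamma/b}$. Then $\xi$ is tiny, $\zeta$ is a root of unity of order $\pl1$, and
\[
t=\xi^b,\qquad s=\zeta\xi^ae^{\lambda/b}.
\]
Consider the functions
\begin{align*}
\Psi(X,Y)&=X^{ab}\bigl(\varphi_A(X^b)+\varphi_B(\zeta X^ae^{Y/b})-y\bigr),\\
\Omega(X,Y)&=e^{-QY}\,\Pi_A(X^b)/\Pi_B(\zeta X^ae^{Y/b}).
\end{align*}
They are holomorphic and moderate on $|X|,|Y|\leq1/4$. They satisfy
\begin{gather*}
\Psi(\xi,\lambda)=0,\qquad\Psi(0,Y)=\alpha_A(1-e^{-Y}),\\
\Omega(\xi,\lambda)=(1+\eta)^w,\qquad\Omega(0,Y)=e^{-QY}.
\end{gather*}
Expand both functions in $Y$. Cauchy's inequality and Lemma \ref{rational} give
\begin{equation}\label{two}
\Psi(\xi,0)=\lambda\,(-\alpha_A+o),\qquad\Omega(\xi,0)-1=\lambda\Bigl(\frac w{2\pi\mathrm i\kappa}+Q+o\Bigr).
\end{equation}

Write $\Psi(X,0)=\sum_{l\geq1}\psi_lX^l$ and $\Omega(X,0)-1=\sum_{l\geq1}\omega_lX^l$. Apart from the contribution $-y$ to $\psi_{ab}$, these coefficients are algebraic integers of degree $\pl1$ whose conjugates are at most $4^l\exp(M^c)$ in modulus. So $\psi_l$ and $\omega_l$ are simple for $l\pl1$.

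Since $\lambda\neq0$, the series $\Psi(X,0)$ is not zero. Let $l_0$ be its order. We claim that $l_0\pl1$. Substitute $X=e^{2\pi\mathrm iz/(mb)}$. Then $X^{-ab}\Psi(X,0)$ becomes
\[
\sum_{i\in A\cup B}f_i(j(\gamma_iz))-y,
\]
where the $\gamma_i$ are upper triangular integer matrices of positive determinant $\pl1$. This is a non-zero modular function of level $\pl1$ with $\pl1$ poles, counted with multiplicity. It has as many zeros as poles, which proves the claim.

The first equation in \eqref{two} therefore gives
\[
\xi^{l_0}=\lambda\,(-\alpha_A/\psi_{l_0}+o).
\]
By the second, $\Omega(\xi,0)-1$ is a moderate multiple of $\xi^{l_0}$. If some $\omega_l$ with $l<l_0$ were non-zero, the first such coefficient would be both simple and tiny. So they all vanish, and $\Omega(\xi,0)-1=\xi^{l_0}(\omega_{l_0}+o)$. Compare this with \eqref{two} and divide by $\lambda$. We find that
\[
\frac w\kappa+2\pi\mathrm i\Bigl(Q+\frac{\alpha_A\omega_{l_0}}{\psi_{l_0}}\Bigr)
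\]
is tiny. Both coefficients are simple and the first is non-zero. This contradicts Theorem \ref{baker} for the single logarithm $2\pi\mathrm i$, and Theorem \ref{height} is proved.\qed

\section{Optimal varieties}\label{sec-opt}

Let $x\in Y(1)^n(\C)$ be a point with $\delta_\Gamma(x)=1$. The coordinates of $x$ outside $\Gamma_1$ are pairwise isogenous. Let $I$ be the set of their indices and $J$ its complement. The \emph{complexity} $\cx(x)$ is the largest of the following numbers:
\begin{itemize}[leftmargin=0.5cm]
\item the degrees $N_{ii'}$ for $i,i'\in I$;
\item the absolute discriminants of the special coordinates;
\item for each remaining coordinate, the least degree of an isogeny to an element of $\Xi$.
\end{itemize}
A bound on $\cx(x)$ leaves finitely many possibilities for the curve $\langle x\rangle_\Gamma$.

\begin{lemma}\label{LGO}
Let $F$ be a separated polynomial over a finitely generated field $k_0\seq\C$ containing $\Xi$. Suppose that $\delta_\Gamma(x)=1$, and that $F$ vanishes at $x$ but not on $\langle x\rangle_\Gamma$. Then $d=[k_0(x):k_0]$ is finite and $\cx(x)\ll d^{c}$, with constants independent of $x$.
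\end{lemma}

\begin{proof}
The curve $\langle x\rangle_\Gamma$ is defined over $\Qb$ and contains finitely many zeros of $F$, so $d$ is finite. The field $k_0(x)\cap\Qb$ has degree $O(d)$ over $\Q$. Siegel's class number bound and Lemma \ref{three} bound the part of $\cx(x)$ coming from $J$ by $O(d^c)$. Here, for a coordinate $N$-isogenous to an element of $\Xi$, we use that its height is $O(\log2N)$ by Lemma \ref{pair}(i). It follows that $h(x_i)\ll d^c$ for all $i\in J$.

Suppose that $x\in\Qb^n$. Expand the coefficients of $F$ in a $\Qb$-basis of $\C$. This gives finitely many separated polynomials over $\Qb$, all vanishing at $x$. One of them does not vanish on $\langle x\rangle_\Gamma$; write it as $F_I(X_I)+F_J(X_J)$. Then $F_I$ is not constant on the special curve through $x_I$, and $h(F_I(x_I))=h(F_J(x_J))\ll d^c$. Theorem \ref{height} gives the result.

Otherwise the coordinates in $I$ are transcendental, and we use gonality as in \cite{Pil17}. The field $\Qb k_0(x)$ has degree $O(d)$ over a fixed purely transcendental extension of $\Qb$. It contains the function field of $X_0(N_{ii'})$. Restricting to the preimage of a general line, we obtain a curve of gonality $O(d)$ that dominates $X_0(N_{ii'})$. The gonality of $X_0(N)$ is $\gg N$ by \cite{Abr96}, so $N_{ii'}\ll d$.
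\end{proof}

\begin{proposition}\label{finite}
Let $V\seq Y(1)^n$ be any algebraic set and let $F$ be a separated polynomial. Then $V$ has finitely many $\Gamma$-optimal subvarieties $X$ such that $\delta_\Gamma(X)=1$ and $F$ vanishes on $X$ but not on $\langle X\rangle_\Gamma$.
\end{proposition}

\begin{proof}
\emph{Points.} We first treat the case where $X$ is a point $x$, following \cite[Section 10]{HP16}. Choose $k_0$ as in Lemma \ref{LGO} such that $V$ is defined over it. It suffices to bound $d=[k_0(x):k_0]$. Each of the $d$ conjugates of $x$ is $\Gamma$-optimal in $V$, and has the same set $I$ and the same complexity.

Fix $i_0\in I$. For $i\in J$ put $z_i^0=\mathrm i$ if $x_i$ is special. Otherwise let $z_i^0\in\mathcal F$ lie above the element of $\Xi$ that occurs in the definition of $\cx(x)$. Let $\mathcal Z$ be the set of $(g,z)\in\GL_2^+(\R)^n\times\mathcal F^n$ such that
\[
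j(z)\in V,\qquad z_i=g_iz_{i_0}\quad(i\in I),\qquad z_i=g_iz_i^0\quad(i\in J).
\]
This set is definable in $\R_{\mathrm{an,exp}}$, and there are finitely many possibilities for it. By \cite[Lemma 5.2]{HP12}, two $N$-isogenous points of $\mathcal F$ are related by an integer matrix with entries $O(N^c)$. So each conjugate of $x$ gives a point $(g,z)\in\mathcal Z$ in which the entries of $g$ have degree at most $2$ and multiplicative height $O(\cx(x)^c)$. This height is $O(d^c)$ by Lemma \ref{LGO}.

Suppose that $d$ is large. Then the counting theorem \cite[Corollary 7.2]{HP16} yields a continuous definable path $(g(t),z(t))$, $t\in[0,1]$, in $\mathcal Z$. Along it $g$ is semialgebraic and $z$ is non-constant, and $x'=j(z(0))$ is a conjugate of $x$. After passing to a subinterval we may also assume that the path is analytic on $(0,1)$. The Zariski closure $Y$ of $j(z([0,1]))$ is then irreducible of positive dimension, and $x'\in Y\seq V$. The Ax--Schanuel theorem for $j$ \cite{PT16} gives
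\[
\dim\langle Y\rangle_{\ws}-\dim Y\leq\td_\C\C(z(t))-1 .
\]
Now $\td_\C\C(g(t))\leq1$. Also $z(t)$ is a rational function of $g(t)$ and any single $z_i(t)$ with $i\in I$.

If no coordinate in $I$ is constant on $Y$, then $\langle Y\rangle_{\ws}$ is $\Gamma$-special, and the right-hand side is at most $1$. If some coordinate in $I$ is constant, then the right-hand side is $0$. In that case $Y$ is weakly special, and its constant coordinates outside $\Gamma_1$ are pairwise isogenous. In both cases $\delta_\Gamma(Y)\leq1$, which contradicts the optimality of $x'$. So $d$ is bounded.

\emph{The general case.} By Theorem \ref{asl} we may assume that $\langle X\rangle_{\ws}\neq\langle X\rangle_\Gamma$. Since $\delta_\Gamma(X)=1$, this forces $X$ to be weakly special. The $\Gamma$-defect of a weakly special variety is the number of isogeny classes outside $\Gamma_1$ among its constant coordinates. It does not increase when the variety is enlarged, so $X$ is a maximal weakly special subvariety of $V$.

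After permuting coordinates, $X=\{x\}\times S$ with $x\in Y(1)^l$ and $S$ strongly special. By \cite[Proposition 13.1]{Pil11} or \cite[Proposition 6.6]{HP16}, the factors $S$ of maximal weakly special subvarieties of $V$ form a finite set. Fix $S$, and put
\[
V'=\{x'\in Y(1)^l:\{x'\}\times S\seq V\}.
\]
Then $x$ is a $\Gamma$-optimal point of $V'$ of $\Gamma$-defect one. The part of $F$ involving the last $n-l$ variables is constant on $S$. Replacing it by that constant gives a separated polynomial $F'$ in $l$ variables, which depends only on $F$ and $S$. It vanishes at $x$. It does not vanish on $\langle x\rangle_\Gamma$, because $\langle X\rangle_\Gamma\seq\langle x\rangle_\Gamma\times S$. The first part, applied to $V'$ and $F'$, leaves finitely many $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-opt}]
Write $V=W\cap\{G=0\}$, where $W$ is defined by finitely many separated polynomials and $G$ is arbitrary. The $\Gamma$-optimal subvarieties of defect zero are the maximal $\Gamma$-special subvarieties of $V$, and there are finitely many of them.

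Let $X$ be $\Gamma$-optimal with $\delta_\Gamma(X)=1$. If $\langle X\rangle_\Gamma\not\seq W$, then Proposition \ref{finite} applies to one of the polynomials defining $W$. Otherwise $X$ lies in one of the finitely many maximal $\Gamma$-special subvarieties $S$ of $W$. A component of $S\cap\{G=0\}$ containing $X$ lies in $V$ and has $\Gamma$-defect at most one. By optimality it equals $X$, and there are finitely many such components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Xi=\emptyset$, so that $\Gamma$-special means special. Since $V$ has codimension two, each atypical subvariety has defect at most one. Conversely, a subvariety of $V$ of defect at most one lies in an atypical component of the intersection of $V$ with its special closure. So the maximal atypical subvarieties are optimal of defect at most one, and Theorem \ref{main-opt} applies. Finally, a variety of codimension two in $\C^n$ that lies in a hyperplane is cut out by a linear equation and one further equation. It is therefore almost separated.
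\end{proof}

\begin{remark}\label{limits}
The proof uses the shape of $F$ in an essential way. Separation of variables gives \eqref{cancel}: a pole of one cluster has to be cancelled by a pole of another. On a general variety a single coordinate may tend to infinity while the others stay finite, and then there is no matching. In defect two or more a pole may be cancelled by a coordinate from a different isogeny class, to which Section \ref{sec-isog} does not apply. Neither situation is covered by our argument.
\end{remark}

\begin{thebibliography}{BMZ13}

\bibitem[Abr96]{Abr96}
Dan Abramovich.
A linear lower bound on the gonality of modular curves.
\emph{IMRN}, (20):1005--1011, 1996.

\bibitem[Asl21]{Asl21}
Vahagn Aslanyan.
Some remarks on atypical intersections.
\emph{Proc. Amer. Math. Soc.}, 149, 2021. arXiv:1905.00827.

\bibitem[AEF25]{AEF25}
Vahagn Aslanyan, Sebastian Eterovi\'c, and Guy Fowler.
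Modular Zilber--Pink for geometrically generic varieties.
Preprint, 2025.

\bibitem[BMZ13]{BMZ13}
Yuri Bilu, David Masser, and Umberto Zannier.
An effective ``theorem of Andr\'e'' for CM-points on a plane curve.
\emph{Math. Proc. Cambridge Philos. Soc.}, 154:145--152, 2013.

\bibitem[BP11]{BP11}
Yuri Bilu and Pierre Parent.
Serre's uniformity problem in the split Cartan case.
\emph{Ann. of Math. (2)}, 173:569--584, 2011.

\bibitem[BMZ07]{BMZ07}
Enrico Bombieri, David Masser, and Umberto Zannier.
Anomalous subvarieties---structure theorems and applications.
\emph{IMRN}, (19), 2007.

\bibitem[DO25]{DO25}
Christopher Daw and Martin Orr.
Zilber--Pink in a product of modular curves assuming multiplicative degeneration.
\emph{Duke Math. J.}, 2025. arXiv:2208.06338.

\bibitem[GR14]{GR14}
\'Eric Gaudron and Ga\"el R\'emond.
Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies.
\emph{Comment. Math. Helv.}, 89:343--403, 2014.

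\bibitem[HP12]{HP12}
Philipp Habegger and Jonathan Pila.
Some unlikely intersections beyond Andr\'e--Oort.
\emph{Compos. Math.}, 148(1):1--27, 2012.

\bibitem[HP16]{HP16}
Philipp Habegger and Jonathan Pila.
O-minimality and certain atypical intersections.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 49(4):813--858, 2016.

\bibitem[KL81]{KL81}
Daniel Kubert and Serge Lang.
\emph{Modular Units}.
Springer, 1981.

\bibitem[K\"uh12]{Kuh12}
Lars K\"uhne.
An effective result of Andr\'e--Oort type.
\emph{Ann. of Math. (2)}, 176:651--671, 2012.

\bibitem[OAI26]{OAI26}
OpenAI.
The abelian Zilber--Pink conjecture.
Preprint, \url{github.com/openai/math}, 2026.

\bibitem[Pap26]{Pap26}
Georgios Papas.
The Zilber--Pink conjecture for curves in $Y(1)^3$.
Preprint, arXiv:2611.39180, 2026.

\bibitem[Pil11]{Pil11}
Jonathan Pila.
O-minimality and the Andr\'e--Oort conjecture for $\C^n$.
\emph{Ann. of Math. (2)}, 173:1779--1840, 2011.

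\bibitem[Pil14]{Pil14}
Jonathan Pila.
Special point problems with elliptic modular surfaces.
\emph{Mathematika}, 60(1):1--31, 2014.

\bibitem[Pil17]{Pil17}
Jonathan Pila.
On a modular Fermat equation.
\emph{Comment. Math. Helv.}, 92:85--103, 2017.

\bibitem[PT16]{PT16}
Jonathan Pila and Jacob Tsimerman.
Ax--Schanuel for the $j$-function.
\emph{Duke Math. J.}, 165(13):2587--2605, 2016.

\bibitem[Wal00]{Wal00}
Michel Waldschmidt.
\emph{Diophantine Approximation on Linear Algebraic Groups}.
Springer, 2000.

\end{thebibliography}

\end{document}
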